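\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[british]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Wone}{\mathrm{W}_1}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\weakstarto}{\stackrel{*}{\rightharpoonup}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A general energy scaling law for transport networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
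\maketitle

\begin{abstract}
We study networks in which moving a mass $m$ costs $m+h(m)$ per unit length, with $h$ concave. For small $h$ the optimal networks form fine branching patterns, whose energy is the excess of the optimal cost over the Wasserstein distance. We determine this excess, up to a constant factor, for arbitrary compactly supported sources and sinks in $\R^n$. The formula involves no networks. It is an infimum over transport plans of an explicit sum over dyadic cubes, which records how the straight transport segments cluster near their endpoints. For branched transport with exponent $\alpha\in[\frac12,1)$ the constants depend only on $n$. For urban planning the formula holds under a porosity condition on the supports, and always up to one logarithm, which cannot be removed.

We evaluate the formula for densities in the bulk, for densities and fractal measures on hyperplanes, and for point sources. This yields explicit scaling laws for general concave costs, and it explains the regimes found by Brancolini and Wirth for two parallel squares.

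\bigskip\noindent\textbf{Keywords:} energy scaling laws, micropatterns, branched transport, urban planning, quantisation, Wasserstein distance

\bigskip\noindent\emph{2020 MSC:} 49Q20, 49Q22, 49Q10, 90B10
\end{abstract}

\section{Introduction}

Fine patterns in variational problems typically arise when a relaxed energy, whose minimisers are diffuse, is perturbed by a small term that favours concentration. Exact minimisers are rarely available. One therefore looks for an energy scaling law, that is, for the size of the minimal energy up to a constant factor. Such a law tells us which constructions are efficient and at which length scales the energy is spent. Its proof normally consists of a construction and a lower bound that are both tailored to one energy and one simple geometry.

This programme began with the work of Kohn and M\"uller on twinned martensite \cite{KM94}. It has since been carried out for ferromagnets \cite{CKO99}, type-I superconductors \cite{CCKO08} and elastic design \cite{KW14}, among others. For transport networks it is due to Brancolini and Wirth \cite{BW17}, whose article is our starting point. They treat branched transport and urban planning between two parallel, uniformly charged hypersquares. A second proof of the planar lower bound was given in \cite{BRW18}. A closely related network functional with quadratic transport cost describes flux tubes in superconductors \cite{CGOS18}. For it there are exact planar solutions \cite{Go20} and estimates near the irrigated plane \cite{DGR23,LY26}. For general measures, the results known to us concern the finiteness and the size of the total branched transport cost \cite{DS07,MS07,BCM09}. They do not resolve the energy of the pattern, which is a small correction to that cost.

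Our setting is the following. Let $\mu_0,\mu_1$ be compactly supported probability measures on $\R^n$, $n\geq2$, and let a pipe with flux $m$ cost $m+h(m)$ per unit length, where $h$ is concave. If $\En_h(\mu_0,\mu_1)$ is the optimal cost of a network from $\mu_0$ to $\mu_1$, we ask for the size of the excess energy
\[
\Delta_h=\En_h(\mu_0,\mu_1)-\Wone(\mu_0,\mu_1).
\]
The answer, Theorem~\ref{thm:main}, serves several purposes.
\begin{itemize}
\item It is pointed out in \cite{BW17} that the derivation of scaling laws lacks a general theory. For transport networks we supply one. A single formula covers all dimensions, all sources and sinks, and all costs satisfying a Dini condition. It covers urban planning as well, up to a logarithm that disappears when the supports are porous along the transport rays. The formula is not asymptotic, so it also describes every crossover between regimes.
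\item Homes and workplaces fill regions of a city rather than hyperplanes. We find the scaling law for every concave cost when one of the two measures has a bounded density and the other is arbitrary. For planar urban planning with maintenance cost $\varepsilon$ it is $\varepsilon^{1/2}$, in contrast to $\varepsilon^{2/3}$ between two segments.
\item In \cite{BW17} the laws for hypersquares are predicted, without full proof, to persist for other shapes, for non-uniform densities and for a point source. We prove this, with a bounded off-network cost in the case of planar urban planning. We also show that the three regimes of urban planning are selected by the dimension of the transported measure, which need not be an integer.
\item We determine the scope of the cross-section argument of \cite{KM94,BW17}. Applied at the best single scale, it is sharp up to the number of scales involved. The main difficulty is to add up the scales, since in a general geometry one pipe serves many of them at once.
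\end{itemize}

After fixing notation, we define the models and state the results in Section~\ref{sec:models}. Upper bounds are proved in Section~\ref{sec:upper} and lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:discussion} discusses the hypotheses and what remains open.

\subsection{Preliminaries: notation and basic notions}

\begin{itemize}
\item \textbf{Measures.} Measures are non-negative, finite and compactly supported. We write $|\sigma|$ for the total mass, $\sigma\restr V$ for a restriction and $F_\#\sigma$ for a pushforward. Balls $B(x,r)$ are closed. A measure is \emph{Ahlfors $q$-regular} if balls of radius $r\leq1$ centred on its support have mass comparable to $r^q$.
\item \textbf{Plans.} $\Pi(\mu_0,\mu_1)$ is the set of measures on $\R^n\times\R^n$ with marginals $\mu_0,\mu_1$. The image of $\pi$ under $(x,y)\mapsto(y,x)$ is $\pi^T$. The diameter of $\spt\mu_0\cup\spt\mu_1$ is $D$.
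\item \textbf{Wasserstein distance.} $\Wone=\Wone(\mu_0,\mu_1)=\min_\pi\int|x-y|\de\pi$. A \emph{Kantorovich potential} is a $1$-Lipschitz function $u$ with $\int u\de(\mu_1-\mu_0)=\Wone$. One exists by Kantorovich--Rubinstein duality \cite{Vi03}.
\item \textbf{Cubes.} $\Dy_k$ is the \emph{generation} of half-open dyadic cubes of side $2^k$, $k\in\Z$. A cube $Q$ has side $s_Q$ and centre $c_Q$, and $3Q,5Q$ are its concentric dilates.
\item \textbf{Projections.} For a unit vector $e$ we set $\pr_ex=x-(x\cdot e)e$. Note that $\|\pr_e-\pr_{e'}\|\leq2|e-e'|$.
\item \textbf{Constants.} $A\lesssim B$ means $A\leq CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Unless stated otherwise, $C$ depends only on $n$.
\end{itemize}

\section{Transport networks and their energy scaling}\label{sec:models}

\subsection{Networks and their cost}

Throughout, $h:[0,\infty)\to[0,\infty)$ is continuous, concave and non-decreasing, with $h(0)=0$ and $h\not\equiv0$. The \emph{average cost}
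\[
g(m)=\frac{h(m)}m,\qquad g(0)=\lim_{m\downarrow0}g(m)\in(0,\infty],
\]
is positive, continuous and non-increasing, and $g(\delta m)\leq g(m)/\delta$ for $0<\delta\leq1$.

\begin{definition}[Network cost]
Let $\nu_0,\nu_1$ be finitely supported probability measures. A \emph{network} $G$ from $\nu_0$ to $\nu_1$ is a finite directed graph in $\R^n$ with straight edges $E$ and weights $m_E>0$, such that outflow minus inflow equals $\nu_0(\{x\})-\nu_1(\{x\})$ at every point $x$. Its cost is
\[
\En_h(G)=\sum_E\big(m_E+h(m_E)\big)|E|.
\]
The \emph{optimal cost} $\En_h(\mu_0,\mu_1)$ is the infimum of $\liminf_j\En_h(G_j)$ over all sequences of networks $G_j$ from $\nu_0^j$ to $\nu_1^j$, where $\nu_i^j\weakstarto\mu_i$ with uniformly bounded supports. The \emph{excess energy} is $\Delta_h=\En_h(\mu_0,\mu_1)-\Wone$.
\end{definition}

This is the definition of Xia \cite{Xi03}, extended to general costs in \cite{BW18}, where it is also shown to agree with the formulation by irrigation patterns. We allow edges to overlap. This does not affect the infimum because $h$ is subadditive. Once directed cycles are removed, all weights are at most $1$, so only the values of $h$ on $[0,1]$ matter.

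\subsection{Urban planning and branched transport}\label{sec:examples}

\emph{Urban planning} \cite{BB05} with off-network cost $a>1$ and maintenance cost $\varepsilon>0$ corresponds, by \cite{BW16}, to
\[
h(m)=\min\{(a-1)m,\varepsilon\},\qquad g(0)=a-1.
\]
In \emph{branched transport} a pipe costs $m^\alpha$ per unit length, and we denote the optimal cost by $d_\alpha$. For $\frac12\leq\alpha<1$ put $h(m)=m^\alpha/\alpha-m$ on $[0,1]$ and extend $h$ by a constant. Then
\begin{equation}\label{eq:branched}
d_\alpha-\alpha\Wone=\alpha\Delta_h.
\end{equation}
For $m\leq1$ we have $\int_0^mg=h(m)/\alpha+g(1)m\leq3h(m)$.

Each of the two examples motivates one of the following conditions.

\begin{definition}[Dini and porosity conditions]
Let $\Lambda\geq1$ and $\kappa\in(0,1)$.
\begin{itemize}
\item[(D)] $\int_0^mg\leq\Lambda h(m)$ for all $m\in(0,1]$.
\item[(P)] $g(0)\leq\Lambda$, and some Kantorovich potential $u$ has the following property. Whenever $x\in\spt\mu_0$ and $y\in\spt\mu_1$ satisfy $u(y)-u(x)>(1-\kappa)|x-y|$, and $0<r\leq|x-y|$, the segment $[x,y]$ contains points $x'\in B(x,r)$ and $y'\in B(y,r)$ with
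\[
\dist(x',\spt\mu_0)\geq\kappa r,\qquad\dist(y',\spt\mu_1)\geq\kappa r.
\]
\end{itemize}
\end{definition}

Condition (D) places no restriction on the measures, and branched transport satisfies it with $\Lambda=3$. The geometric part of (P) holds, for instance, for any measures on two distinct parallel hyperplanes.

\subsection{A multiscale energy of transport plans}

\begin{definition}[Quantisation energy]
For a measure $\sigma\neq0$ on $\R^N$ set
\[
\varphi_\sigma(\xi)=\min_{r\geq0}\big[r^2+g\big(\sigma(B(\xi,r))\big)\big],\qquad
K(\sigma)=\int\varphi_\sigma\de\sigma,
\]
and let $K(0)=0$.
\end{definition}

The minimum exists by lower semicontinuity. It is finite, and $g(|\sigma|)\leq\varphi_\sigma\leq g(0)$.

We apply $K$ to measures on lines. Seen from a cube $Q$, the oriented line through $x$ with unit direction $e$ has the coordinates
\[
\lambda_Q(x,e)=\big(e,\ s_Q^{-1}\pr_e(x-c_Q)\big)\in\R^{2n},
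\]
which do not depend on the choice of $x$ on the line. Directly from the definition,
\begin{equation}\label{eq:lines}
|\lambda_Q(x,e)-\lambda_Q(z,v)|\leq\Big(1+2\frac{|z-c_Q|}{s_Q}\Big)|e-v|+\frac{|\pr_e(x-z)|}{s_Q}.
\end{equation}

\begin{definition}[Multiscale energy]
Let $\pi\in\Pi(\mu_0,\mu_1)$. For a dyadic cube $Q$ let $\sigma_Q^\pi$ be the image of
\[
\pi\restr\{(x,y):x\in Q,\ |x-y|\geq s_Q\}
\qquad\text{under}\qquad
(x,y)\mapsto\lambda_Q\big(x,\tfrac{y-x}{|y-x|}\big).
\]
We define
\begin{gather*}
X(\pi)=\int|x-y|\de\pi-\Wone,\qquad
\Phi_k(\pi)=2^k\sum_{Q\in\Dy_k}\Big(K(\sigma_Q^\pi)+K(\sigma_Q^{\pi^T})\Big),\\
\Psi_h=\inf_{\pi\in\Pi(\mu_0,\mu_1)}\Big[X(\pi)+\sum_{k\in\Z}\Phi_k(\pi)\Big].
\end{gather*}
\end{definition}

To interpret this, think of a particle at distance about $2^k$ from one of its endpoints. Deviating by an angle $r$ costs it about $r^2$ per unit length. In return it can share a pipe with the particles whose lines lie within distance $r$ of its own. The function $\varphi$ is the best compromise, computed for each particle separately.

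\subsection{The optimal energy scaling}

The main result of this article is the following.

\begin{theorem}[General energy scaling]\label{thm:main}
Let $\mu_0,\mu_1$ be compactly supported probability measures on $\R^n$.
\begin{itemize}
\item[(a)] For every $h$ we have $\Delta_h\leq C(n)\Psi_h$.
\item[(b)] Under (D) we have $\Psi_h\leq C(n,\Lambda)\Delta_h$. Under (P) we have $\Psi_h\leq C(n,\Lambda,\kappa)\Delta_h$.
\item[(c)] For every $h$ there is a plan $\pi$ with $X(\pi)+\sup_k\Phi_k(\pi)\leq C(n)\Delta_h$. If $g(0)<\infty$ and $\mu_0\neq\mu_1$, then
\[
\Psi_h\leq C(n)\,\Delta_h\log\big(2+g(0)D/\Delta_h\big).
\]
\end{itemize}
In particular, branched transport satisfies $d_\alpha-\alpha\Wone\sim\Psi_h$ for all $\mu_0,\mu_1$ and all $\alpha\in[\frac12,1)$, with constants depending only on $n$.
\end{theorem}

Infinite values are allowed. If one of the measures is a Dirac mass, there is only one plan and the formula is explicit. The infimum can also be eliminated in the next two theorems. The first keeps the geometry of \cite{BW17} but admits any measure.

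\begin{theorem}[Energy scaling between two copies of a measure]\label{thm:plates}
Let $\mu$ be a compactly supported probability measure on $\R^{n-1}$, and let $\mu_0=\mu\otimes\delta_0$ and $\mu_1=\mu\otimes\delta_1$. If $g(0)\leq\Lambda$, then
\[
\Delta_h\sim\int_0^1\int\min_{r\geq0}\Big[\frac{r^2}{t^2}+g\big(\mu(B(x,r))\big)\Big]\de\mu(x)\de t,
\]
with constants depending only on $n$ and $\Lambda$.
\end{theorem}

The second treats data of a given dimension and general concave costs. Put
\[
\psi(s)=\min_{0\leq\theta\leq1}\big[\theta^2+g(\theta^ps^q)\big],\qquad I_{p,q}(h)=\int_0^1\psi(s)\de s.
\]

\begin{theorem}[Energy scaling for data of a given dimension]\label{thm:explicit}
Consider one of the following situations.
\begin{itemize}
\item[(i)] $\mu_0$ has a bounded Lebesgue density, $\mu_1\neq\mu_0$ is arbitrary, and $(p,q)=(n-1,n)$.
\item[(ii)] $\mu_0$ has a bounded density on $\{x_n=0\}$, $\mu_1$ is any measure on $\{x_n=1\}$, and $p=q=n-1$.
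\item[(iii)] $\mu_0$ is an Ahlfors $q$-regular measure on $\{x_n=0\}$ with $q>0$, the measure $\mu_1$ on $\{x_n=1\}$ is its vertical translate or a Dirac mass, and $p=q$.
\end{itemize}
If $q\neq1$, then $\Delta_h\sim I_{p,q}(h)$ for every $h$, with constants depending on $\mu_0,\mu_1$ but not on $h$. If $q=1$, the same holds for all $h$ satisfying (D) or $g(0)\leq\Lambda$, with constants depending also on $\Lambda$.
\end{theorem}

\begin{corollary}[The two classical models]\label{cor:models}
In the situations of Theorem~\ref{thm:explicit}, branched transport satisfies $d_{1-\varepsilon}-\Wone\sim\varepsilon|\log\varepsilon|$ for small $\varepsilon$. Urban planning with $\varepsilon\leq1$ and $a>1$ (and $a\leq1+\Lambda$ if $q=1$) satisfies $\Delta_h\sim\min\{a-1,f\}$, where
\begin{align*}
f&=\big(a(a-1)\big)^{\frac{n-1}{2n}}\varepsilon^{\frac1n}&&\text{in (i)},\\
f&=\varepsilon^{\frac2{q+2}}+a^{1-\frac1q}\varepsilon^{\frac1q}&&\text{in (ii), (iii) if }q<2,\\
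f&=\big(\sqrt a+\big|\log\tfrac{a-1}{\sqrt\varepsilon}\big|\big)\sqrt\varepsilon&&\text{in (ii), (iii) if }q=2,\\
f&=\sqrt a\,(a-1)^{\frac12-\frac1q}\varepsilon^{\frac1q}&&\text{in (ii), (iii) if }q>2.
\end{align*}
\end{corollary}

\begin{proof}
For urban planning $\psi(s)\sim\min\{a-1,\max\{w,w^{2/(p+2)}\}\}$ with $w=\varepsilon s^{-q}$, and it remains to integrate. For branched transport $g(m)=m^{-\varepsilon}/(1-\varepsilon)-1$. The choice $\theta=\sqrt\varepsilon$ gives
\[
I_{p,q}(h)\leq\varepsilon+\frac{\varepsilon^{-p\varepsilon/2}}{(1-\varepsilon)(1-q\varepsilon)}-1\lesssim\varepsilon|\log\varepsilon|.
\]
Distinguishing $\theta\geq\varepsilon^{1/4}$ from $\theta<\varepsilon^{1/4}$ gives $\psi\geq\min\{\sqrt\varepsilon,\frac p4\varepsilon|\log\varepsilon|\}$ on $(0,1]$. Now use \eqref{eq:branched}.
\end{proof}

For $q=n-1$ these are the laws of \cite{BW17}. The proof of Theorem~\ref{thm:main} is organised as follows.
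\begin{itemize}
\item For the upper bound we cluster the lines in each cube and give each cluster a hub. Every particle visits one hub per generation near each of its endpoints. Clusters of different generations need not be nested, so this creates too many pipes. We remove them by rearranging the flow between consecutive generations into a forest. This use of sparse transport plans comes from De Philippis, Goldman and Ruffini \cite{DGR23}, who also relate lower bounds to a quantisation problem.
\item For the lower bound, Hardy's inequality shows that particles sharing a pipe have nearby lines. Thus each pipe provides a cluster. To avoid charging a pipe once per generation, we let a particle share its cost only with those that have travelled no farther than it has. The total charge is then at most $\int_0^mg$. A first-in-first-out decomposition of the network ensures that these companions have long enough paths to count at the relevant scale.
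\end{itemize}

\section{Upper bound via a hub construction}\label{sec:upper}

We first collect the properties of $K$, then treat a single layer of the construction, and finally assemble the layers.

\subsection{Operations with the quantisation energy}

Parts (a) and (b) below adapt to concave costs the greedy argument for facility location of Mettu and Plaxton \cite{MP03}; see also \cite{BCIS05}.

\begin{lemma}[Clusters]\label{lem:K}
Let $\sigma\neq0$ be a measure on $\R^N$.
\begin{itemize}
\item[(a)] For every $\sigma'\leq\sigma$ and $c\in\R^N$,
\[
\int\varphi_\sigma\de\sigma'\leq6\int|\xi-c|^2\de\sigma'(\xi)+2h(|\sigma'|).
\]
\item[(b)] There are a finite Borel partition $(V_i)$ of $\spt\sigma$ and points $c_i\in V_i$ such that
\[
|\xi-c_i|^2\leq16\varphi_\sigma(\xi),\qquad g(\sigma(V_i))\leq25\varphi_\sigma(\xi)\qquad\text{for all }\xi\in V_i.
\]
In particular $\sum_ih(\sigma(V_i))\leq25K(\sigma)$. We call the $V_i$ the \emph{clusters} of $\sigma$.
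\item[(c)] Suppose $\sigma\leq\sum_j(F_j)_\#\sigma_j$, where the sum is finite and $F_j$ is $L$-Lipschitz on $\spt\sigma_j$, $L\geq1$. Then $K(\sigma)\leq146L^2\sum_jK(\sigma_j)$.
\item[(d)] If $\sigma_j\weakstarto\sigma$ with uniformly bounded supports, then $K(\sigma)\leq\liminf_jK(\sigma_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $m=|\sigma'|>0$ and $r^2=\frac2m\int|\xi-c|^2\de\sigma'$. Then $\sigma(B(c,r))\geq m/2$. Testing with the radius $|\xi-c|+r$ gives $\varphi_\sigma(\xi)\leq2|\xi-c|^2+2r^2+2g(m)$, which we integrate.

(b) The function $\rho=\sqrt{\varphi_\sigma}$ is bounded away from zero. It is $1$-Lipschitz because $B(\xi,r)\subset B(\xi',r+|\xi-\xi'|)$. Start from $A_1=\spt\sigma$. As long as the compact set $A_i$ is non-empty, let $c_i$ minimise $\rho$ on $A_i$, and put
\[
A_{i+1}=\{\xi\in A_i:|\xi-c_i|\geq4\rho(\xi)\}.
\]
Then $|c_i-c_j|\geq4\max\{\rho(c_i),\rho(c_j)\}$ for $i\neq j$, so the process stops. Assign each $\xi\in\spt\sigma$ to a nearest centre, and let $V_i$ be the resulting cells. For $\xi\in V_i$ we have $|\xi-c_i|\leq4\rho(\xi)$, hence $\rho(c_i)\leq5\rho(\xi)$. Moreover $V_i\supset B(c_i,\rho(c_i))\cap\spt\sigma$, and the minimising radius at $c_i$ is at most $\rho(c_i)$. Thus $g(\sigma(V_i))\leq\rho(c_i)^2\leq25\varphi_\sigma(\xi)$.

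(c) Let $V_{ji}$ be the clusters of $\sigma_j$, with centres $c_{ji}$. For some density $0\leq f\leq1$ we have $\sigma=\sum_{j,i}f\,(F_j)_\#(\sigma_j\restr V_{ji})$. Apply (a) to each summand with $c=F_j(c_{ji})$, and then use (b).

(d) Along a subsequence realising the lower limit, the $1$-Lipschitz functions $\sqrt{\varphi_{\sigma_j}}$ converge locally uniformly. If $r_j\to r$, then $\limsup_j\sigma_j(B(\xi,r_j))\leq\sigma(B(\xi,r))$. Applying this to the minimising radii gives $\lim_j\varphi_{\sigma_j}\geq\varphi_\sigma$, and the claim follows.
\end{proof}

\subsection{Elementary layers}

\begin{lemma}[Sparse layers]\label{lem:forest}
Consider a finite bipartite graph whose edges have lengths $l_E\leq l$ and weights $m_E\geq0$. Let $M_v$ be the total weight at the node $v$. There are weights $m_E'\geq0$ with the same totals $M_v$ such that
\[
\sum_E\big(m_E'+h(m_E')\big)l_E\leq\sum_Em_El_E+l\sum_vh(M_v).
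\]
\end{lemma}

\begin{proof}
Suppose that the edges of positive weight contain a cycle. It has even length, so we may alternately add and subtract a constant along it without changing the totals. Choose the sign for which $\sum m_El_E$ does not increase, and continue until a weight vanishes. Repeating this, we arrive at a forest. Root each tree and assign each edge to its endpoint $v$ farther from the root. This assignment is injective, and $h(m_E')\leq h(M_v)$.
\end{proof}

\subsection{Upper bound for general measures}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix a plan $\pi$ and a finest generation $k_0\in\Z$.

\emph{Hubs.} Let $Q$ be a dyadic cube of side $s$. To a cluster of $\sigma_Q^\pi$ with centre $(e_i,b_i)$ we associate the hub
\[
c_Q+sb_i+2\sqrt n\,se_i.
\]
Suppose that $x\in Q$, that $|x-y|\geq s$, and that the coordinates $(e,b)$ of the line from $x$ to $y$ lie in this cluster. The \emph{ideal point} $c_Q+sb+2\sqrt n\,se$ then lies on that line, ahead of $x$ by a distance between $\frac32\sqrt n\,s$ and $\frac52\sqrt n\,s$. By Lemma~\ref{lem:K}(b), the hub differs from it by a vector $w$ with
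\begin{equation}\label{eq:error}
|w|^2\lesssim s^2\min\{1,\varphi_{\sigma_Q^\pi}(e,b)\}.
\end{equation}
Hubs and ideal points near $y$ are defined in the same way from $\pi^T$.

\emph{Routes.} Given $(x,y)$, let $k_1$ be the largest integer with $8\sqrt n\,2^{k_1}\leq|x-y|$. If $x=y$ or $k_1<k_0$, the particle rests at the centre of the cube of $\Dy_{k_0}$ containing $x$. Otherwise it follows the polygon through its hubs near $x$ of generations $k_0,\dots,k_1$ and then through its hubs near $y$ of generations $k_1,\dots,k_0$.

The corresponding ideal points lie on $[x,y]$ in this order. Two consecutive ones are at a distance between $\frac12\sqrt n\,2^k$ and $16\sqrt n\,2^k$, where $k$ is the lower of their generations. For all $l>0$ and $w\in\R^n$,
\[
|le+w|\leq l+e\cdot w+\frac{|w|^2}{2l}.
\]
Apply this to each side of the polygon, with $w$ the difference of the two errors. The linear terms telescope to a quantity of size $\lesssim2^{k_0}$. By \eqref{eq:error}, the mean length of the routes is therefore at most
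\begin{equation}\label{eq:meanlength}
\int|x-y|\de\pi+C2^{k_0}+C\sum_k\Phi_k(\pi).
\end{equation}
There are finitely many routes. They form a network between probability measures $\nu_0,\nu_1$, which arise from $\mu_0,\mu_1$ by moving mass over distances $\lesssim2^{k_0}$.

\emph{Sparsification.} For each $k$ we group sides of the polygons into three layers: the steps between generations $k$ and $k+1$ near the source, the same steps near the sink, and the middle steps with $k_1=k$. Each layer is a bipartite graph whose nodes are clusters and whose edges have length $\lesssim2^k$. The total weight at a node is at most the mass of the cluster, and each cluster occurs in at most three layers.

Apply Lemma~\ref{lem:forest} to every layer and discard edges of length or weight zero. The node totals are preserved, so we still have a network from $\nu_0$ to $\nu_1$. By Lemma~\ref{lem:K}(b), its cost exceeds \eqref{eq:meanlength} by at most $C\sum_k\Phi_k(\pi)$. Letting $k_0\to-\infty$ gives $\Delta_h\leq X(\pi)+C\sum_k\Phi_k(\pi)$.
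\end{proof}

\subsection{Upper bounds in the explicit cases}\label{sec:upperexplicit}

Here the constants have the dependence stated in the respective theorem.

\begin{proof}[Upper bound in Theorem~\ref{thm:plates}]
Let $K_t$ be the inner integral in the statement. It is the quantisation energy of the image of $\mu$ under $x\mapsto x/t$. Since it is non-increasing in $t$,
\begin{equation}\label{eq:dyadic}
\sum_{k\leq0}2^kK_{2^k}\sim\int_0^1K_t\de t.
\end{equation}
The vertical plan has $X=0$ and $\Phi_k=0$ for $k>0$. For $s=2^k\leq1$, its line measures are isometric to the images of $\mu\restr Q'$ under $x\mapsto x/s$, where $Q'$ runs through the dyadic cubes of side $s$ in $\R^{n-1}$.

Take the clusters belonging to $K_s$ and scale them back to sets $V_i\subset\spt\mu$ with centres $c_i$. The set $V_i\cap B(c_i,s)$ meets at most $3^{n-1}$ cubes $Q'$, and we apply Lemma~\ref{lem:K}(a) to each piece. On $V_i\setminus B(c_i,s)$ we use $\varphi\leq\Lambda\leq\Lambda|x-c_i|^2/s^2$. Hence
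\[
\frac{\Phi_k}s\lesssim\sum_i\Big(\int_{V_i}\frac{|x-c_i|^2}{s^2}\de\mu+h(\mu(V_i))\Big)\lesssim K_s,
\]
and Theorem~\ref{thm:main}(a) applies.
\end{proof}

The next lemma rests on the classical Lipschitz estimate for the directions of transport rays \cite{CFM02}, whose short proof we include.

\begin{lemma}[Lines of an optimal plan]\label{lem:rays}
If $X(\pi)=0$ and $0<\theta\leq1$, then the supports of $\sigma_Q^\pi$ and $\sigma_Q^{\pi^T}$ can be covered by $C(n)\theta^{1-n}$ balls of radius $\theta$.
\end{lemma}

\begin{proof}
A Kantorovich potential $u$ increases with slope one along $\pi$-almost every segment. Take two such segments that start in $Q$, have length at least $s=s_Q$, and have directions $e,e'$. Let $z,z'$ be points on them at a distance between $s/4$ and $3s/4$ from their starting points. With $r=s/4$ and $w=z-z'$,
\[
4r=u(z+re)-u(z'-re')+u(z'+re')-u(z-re)\leq|r(e+e')+w|+|r(e+e')-w|.
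\]
Squaring gives $4r^2\leq|w|^2+r^2|e+e'|^2$, that is, $|e-e'|\leq|w|/r$. By \eqref{eq:lines}, the coordinates of the two lines differ by $\lesssim|w|/s$.

For a $\theta$-separated family of lines, these middle pieces therefore have disjoint neighbourhoods of radius $\sim\theta s$. Each has volume $\gtrsim\theta^{n-1}s^n$, and all lie in a ball of radius $\sim s$. So the family has $\lesssim\theta^{1-n}$ members. For $\pi^T$ use $-u$.
\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:explicit}]
Let $X(\pi)=0$, $s=2^k\leq D$ and $0<\theta\leq1$. We claim that the supports of all line measures of generation $k$ can be covered, each separately, using a total of $\lesssim\theta^{-p}s^{-q}$ balls of radius $\theta$.

In (i) and (ii) this follows from Lemma~\ref{lem:rays}, since $\lesssim s^{-q}$ cubes meet $\spt\mu_0\cup\spt\mu_1$. In (iii) the line coordinates in each cube are $(C/s)$-Lipschitz functions of $x\in\spt\mu_0$. This set is covered by $\lesssim(\theta s)^{-q}$ balls of radius $c\theta s$, each meeting boundedly many cubes. In the single cube containing a Dirac sink the coordinates are $C$-Lipschitz in $x$, and $\lesssim\theta^{-q}$ balls suffice. This proves the claim.

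Put $\bar m=\theta^ps^q$. Partition the supports according to the coverings and apply Lemma~\ref{lem:K}(a) to each piece. Since $h(m)\leq(m+\bar m)g(\bar m)$, we get $\Phi_k(\pi)\lesssim s(\theta^2+g(\bar m))$. Thus $\Phi_k(\pi)\lesssim2^k\psi(2^k)$. As $\psi$ is non-increasing and $\Phi_k=0$ for $2^k>D$, the sum over $k$ is $\lesssim I_{p,q}(h)$.
\end{proof}

\section{Lower bound based on path decompositions}\label{sec:lower}

We work first with a fixed network $G$ from $\nu_0$ to $\nu_1$ and pass to general measures in Section~\ref{sec:limit}.

\subsection{Bounds along paths}

A directed path $\gamma$ in $G$ is parameterised by arclength on $[0,L_\gamma]$, and we call the parameter its \emph{age}. It runs from $x_\gamma$ to $y_\gamma$. Constant paths are allowed. A \emph{site} $z$ is an interior point of a specified edge, $v_z$ is the direction of that edge, and $\de z$ denotes length measure summed over all edges. If $\gamma$ uses the edge of $z$, its age there is $t_\gamma(z)$.

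\begin{lemma}[First-in-first-out decomposition]\label{lem:fifo}
There are a finite set $\Gamma$ of directed paths without repeated vertices and a probability $P$ on $\Gamma$, positive on each path, with the following properties. The laws of $x_\gamma$ and $y_\gamma$ are $\nu_0$ and $\nu_1$. The paths using an edge $E$ have mass at most $m_E$. If two paths $\gamma,\eta\in\Gamma$ pass through a site with ages $t_\gamma,t_\eta$, then
\begin{equation}\label{eq:fifo}
(t_\gamma-t_\eta)\big((L_\gamma-t_\gamma)-(L_\eta-t_\eta)\big)\leq0.
\end{equation}
In particular, $t_\eta\leq t_\gamma$ implies $L_\eta\geq\min\{t_\gamma,L_\gamma-t_\gamma\}$.
\end{lemma}

\begin{proof}
Remove all directed cycles by lowering weights. The remaining flow decomposes into paths with the required endpoint laws, and these decompositions form a compact polytope. As in the usual selection of monotone plans in Monge's problem, choose one that minimises $\sum P(\gamma)L_\gamma^2$. Exchanging the tails of $\gamma$ and $\eta$ at a common site preserves all constraints. It lowers $L_\gamma^2+L_\eta^2$ by twice the left-hand side of \eqref{eq:fifo}, which therefore cannot be positive.
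\end{proof}

Let $\Gamma(z)$ be the set of paths through the site $z$, let $m(z)=P(\Gamma(z))\leq1$, and let $\pi_P$ be the law of $(x_\gamma,y_\gamma)$. We shall repeatedly use the identity
\[
\sum_\gamma P(\gamma)\int_0^{L_\gamma}f(\gamma,t)\de t=\int\sum_{\gamma\in\Gamma(z)}P(\gamma)f(\gamma,t_\gamma(z))\de z.
\]
With $f=1$ it shows that
\begin{equation}\label{eq:R}
R:=\sum_\gamma P(\gamma)\big(L_\gamma-|x_\gamma-y_\gamma|\big)+\int h(m(z))\de z\leq\En_h(G)-\int|x-y|\de\pi_P.
\end{equation}

For a non-constant path let $e_\gamma$ be the direction of $y_\gamma-x_\gamma$, let $\lambda_Q(\gamma)=\lambda_Q(x_\gamma,e_\gamma)$, and define the \emph{deviation}
\[
\omega_\gamma(t)=|\dot\gamma(t)-e_\gamma|+\frac1t\int_0^t|\dot\gamma-e_\gamma|.
\]
We have $\int_0^{L_\gamma}|\dot\gamma-e_\gamma|^2=2(L_\gamma-|x_\gamma-y_\gamma|)$. Hardy's inequality $\|t^{-1}\int_0^tf\|_{L^2}\leq2\|f\|_{L^2}$ thus gives
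\begin{equation}\label{eq:hardy}
\sum_\gamma P(\gamma)\int_0^{L_\gamma}\omega_\gamma^2\de t\leq18R.
\end{equation}
If $\gamma$ passes through $z$ at age $t$, then
\begin{equation}\label{eq:position}
|z-x_\gamma-te_\gamma|\leq t\omega_\gamma(t),\qquad|z-x_\gamma-tv_z|\leq t\omega_\gamma(t).
\end{equation}
If in addition $z\in5Q$ and $t\leq s_Q$, then \eqref{eq:lines} yields
\begin{equation}\label{eq:close}
|\lambda_Q(\gamma)-\lambda_Q(z,v_z)|\lesssim\omega_\gamma(t).
\end{equation}

The \emph{companions} of $\gamma$ at age $t=t_\gamma(z)$ are the paths $\eta\in\Gamma(z)$ with $t_\eta(z)\leq t$. Let $M_\gamma(t)>0$ be their mass. Let $\bar\omega_\gamma(t)$ be their median deviation, that is, the least $b$ such that the companions with $\omega_\eta(t_\eta(z))\leq b$ have mass at least $M_\gamma(t)/2$.

\begin{lemma}[Sharing with companions]\label{lem:companions}
For every non-increasing $f:(0,1]\to[0,\infty)$,
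\[
\sum_\gamma P(\gamma)\int_0^{L_\gamma}f(M_\gamma)\de t\leq\int\Big(\int_0^{m(z)}f\Big)\de z,
\qquad
\sum_\gamma P(\gamma)\int_0^{L_\gamma}\bar\omega_\gamma^2\de t\leq36R.
\]
\end{lemma}

\begin{proof}
Fix a site $z$, evaluate all quantities there, and order $\Gamma(z)$ by age. Then $M_\gamma$ is at least the mass of $\gamma$ and its predecessors. Hence $\sum_{\Gamma(z)}P(\gamma)f(M_\gamma)\leq\int_0^{m(z)}f$, which gives the first bound.

For the second, fix $b\geq0$ and let $\gamma$ be an oldest path with $\bar\omega_\gamma>b$, if there is one. All paths with $\bar\omega>b$ are companions of $\gamma$. More than half of the mass of these companions has $\omega>b$. So $P(\bar\omega>b)\leq2P(\omega>b)$ within $\Gamma(z)$. Integrate against $2b\de b\de z$ and use \eqref{eq:hardy}.
\end{proof}

\subsection{Lower bound for finite networks}

For a dyadic cube $Q$ and a generation $k$ put
\[
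\Gamma_Q=\{\gamma:x_\gamma\in3Q,\ L_\gamma\geq s_Q/2\},\qquad
\sigma_Q=(\lambda_Q)_\#(P\restr\Gamma_Q),\qquad
T_k=2^k\sum_{Q\in\Dy_k}K(\sigma_Q).
\]
Within one generation, a path belongs to at most $3^n$ sets $\Gamma_Q$, and a point belongs to at most $5^n$ cubes $5Q$.

\subsubsection{One generation}

The following lemma takes the place of the choice of a generic cross-section.

\begin{lemma}[Pipes are clusters]\label{lem:pipes}
For each $\gamma\in\Gamma_Q$ let $J_\gamma\subset(0,s_Q/4]$ be measurable. Let $Z_Q$ be the set of sites $z$ with $t_\gamma(z)\in J_\gamma$ for some $\gamma\in\Gamma_Q\cap\Gamma(z)$. Then $Z_Q\subset5Q$ and
\[
\sum_{\gamma\in\Gamma_Q}P(\gamma)\,|J_\gamma|\,\varphi_{\sigma_Q}(\lambda_Q(\gamma))
\lesssim\sum_{\gamma\in\Gamma_Q}P(\gamma)\int_{J_\gamma}\omega_\gamma^2\de t+\int_{Z_Q}h(m(z))\de z.
\]
\end{lemma}

\begin{proof}
The inclusion is clear. For $z\in Z_Q$ let $\sigma'\leq\sigma_Q$ be the contribution of the paths $\gamma\in\Gamma_Q\cap\Gamma(z)$ with $t_\gamma(z)\in J_\gamma$. Apply Lemma~\ref{lem:K}(a) with $c=\lambda_Q(z,v_z)$, use \eqref{eq:close} and $|\sigma'|\leq m(z)$, and integrate over $z$.
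\end{proof}

Taking $J_\gamma=(0,s_Q/4]$, summing over $Q\in\Dy_k$ and using \eqref{eq:hardy}, we obtain for every $h$ that
\begin{equation}\label{eq:single}
\sup_kT_k\lesssim R.
\end{equation}

\subsubsection{All generations under the Dini condition}

\begin{proposition}\label{prop:dini}
Under (D) we have $\sum_kT_k\leq C(n,\Lambda)R$.
\end{proposition}

\begin{proof}
We enlarge $\sigma_Q$ to
\[
\hat\sigma_Q=(\lambda_Q)_\#\big(P\restr\{\gamma:x_\gamma\in5Q,\ L_\gamma\geq s_Q/8\}\big)\geq\sigma_Q
\]
and set $A_Q=\int\varphi_{\hat\sigma_Q}\de\sigma_Q$, with $A_Q=0$ if $\sigma_Q=0$.

\emph{Step 1: the sum of the $A_Q$.} Let $s=s_Q$ and $\gamma\in\Gamma_Q$, and let $t\in[s/8,s/4]$ be an age at which $\gamma$ is at a site. Every companion $\eta$ has $|x_\eta-x_\gamma|\leq2t$, so $x_\eta\in5Q$. By Lemma~\ref{lem:fifo} it also has $L_\eta\geq s/8$. Hence all companions contribute to $\hat\sigma_Q$. By \eqref{eq:close}, the ball around $\lambda_Q(\gamma)$ of radius $C(\omega_\gamma(t)+\bar\omega_\gamma(t))$ has $\hat\sigma_Q$-mass at least $M_\gamma(t)/2$. Averaging over $t$ gives
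\[
s\,\varphi_{\hat\sigma_Q}(\lambda_Q(\gamma))\lesssim\int_{s/8}^{s/4}\big(\omega_\gamma^2+\bar\omega_\gamma^2+g(M_\gamma)\big)\de t.
\]
These age intervals do not overlap for different generations. By \eqref{eq:hardy}, Lemma~\ref{lem:companions} with $f=g$, and (D),
\begin{equation}\label{eq:step1}
\sum_k\sum_{Q\in\Dy_k}s_QA_Q\lesssim\Lambda R.
\end{equation}

\emph{Step 2: removing the enlargement.} For $0<\delta<1$ and $m\leq1$, condition (D) implies
\[
h(\delta m)|\log\delta|\leq\int_{\delta m}^mg\leq\Lambda h(m).
\]
For $0\leq m'\leq m$ we distinguish $m'\leq\delta m$ from $m'>\delta m$ and find
\[
h(m')\leq\frac\Lambda{|\log\delta|}h(m)+\frac1\delta m'g(m).
\]
Let $V_i$ be the clusters of $\hat\sigma_Q$, with centres $c_i$. Apply Lemma~\ref{lem:K}(a) to $\sigma_Q\restr V_i\leq\sigma_Q$ with $c=c_i$, and use the last inequality with $m'=\sigma_Q(V_i)$ and $m=\hat\sigma_Q(V_i)$. With Lemma~\ref{lem:K}(b) this gives
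\begin{equation}\label{eq:step2}
K(\sigma_Q)\leq\Big(96+\frac{50}\delta\Big)A_Q+\frac{50\Lambda}{|\log\delta|}K(\hat\sigma_Q).
\end{equation}

Every path counted in $\hat\sigma_Q$ belongs to $\Gamma_{Q'}$ for a dyadic cube $Q'\subset5Q$ of side $s_Q/4$. The change of coordinates from $\lambda_{Q'}$ to $\lambda_Q$ is
\[
(e,b)\mapsto\big(e,\ \tfrac14b+s_Q^{-1}\pr_e(c_{Q'}-c_Q)\big),
\]
which is $C(n)$-Lipschitz. Lemma~\ref{lem:K}(c) therefore gives $K(\hat\sigma_Q)\lesssim\sum_{Q'}K(\sigma_{Q'})$. Multiply \eqref{eq:step2} by $s_Q$, sum over all cubes and use \eqref{eq:step1} to get
\[
\sum_kT_k\leq\frac{C\Lambda}\delta R+\frac{C\Lambda}{|\log\delta|}\sum_kT_{k-2}.
\]
The sum is finite, since $T_k=0$ for large $k$ and $T_k\lesssim2^k\sum_\gamma h(P(\gamma))$. For $\delta=\delta(n,\Lambda)$ small enough, the last term can be absorbed.
\end{proof}

\subsubsection{All generations under the porosity condition}

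\begin{proposition}\label{prop:porous}
Assume (P) and $\spt\nu_i\subset\spt\mu_i$ for $i=0,1$. Then
\[
\sum_kT_k\leq C(n,\Lambda,\kappa)\Big(R+\int\big(|x-y|-u(y)+u(x)\big)\de\pi_P\Big).
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $\Lambda$ and $\kappa$. Call $\gamma$ \emph{good} if
\[
|x_\gamma-y_\gamma|\geq L_\gamma/2\qquad\text{and}\qquad u(y_\gamma)-u(x_\gamma)>(1-\kappa)|x_\gamma-y_\gamma|.
\]
Any other path satisfies
\[
L_\gamma\leq2\big(L_\gamma-|x_\gamma-y_\gamma|\big)+\tfrac2\kappa\big(|x_\gamma-y_\gamma|-u(y_\gamma)+u(x_\gamma)\big).
\]
Since $\varphi\leq\Lambda$, it contributes $\lesssim P(\gamma)L_\gamma$ to $\sum_kT_k$. These paths are thus accounted for.

Let $\gamma\in\Gamma_Q$ be good and $s=s_Q$. Condition (P) with $r=s/8$ provides $t_0\leq s/8$ such that $\dist(x_\gamma+t_0e_\gamma,\spt\mu_0)\geq\kappa s/8$. Necessarily $t_0\geq\kappa s/8$. Set
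\[
I_\gamma=[t_0,t_0+\tfrac{\kappa s}{32}]\subset[\tfrac{\kappa s}8,\tfrac s4],\qquad
J_\gamma=\{t\in I_\gamma:\dist(\gamma(t),\spt\mu_0)\geq\tfrac{\kappa s}{16}\}.
\]
For $t\in I_\gamma\setminus J_\gamma$ we have $|\gamma(t)-x_\gamma-te_\gamma|\geq\kappa s/32$, so $\omega_\gamma(t)\geq\kappa/8$ by \eqref{eq:position}. Using $\varphi\leq\Lambda$ again,
\[
s\,\varphi_{\sigma_Q}(\lambda_Q(\gamma))\lesssim|J_\gamma|\,\varphi_{\sigma_Q}(\lambda_Q(\gamma))+\int_{I_\gamma}\omega_\gamma^2\de t.
\]
Apply Lemma~\ref{lem:pipes}, with $J_\gamma=\emptyset$ for the other paths, and sum over all cubes. For a fixed path the intervals $I_\gamma$ have bounded overlap. So do the sets $Z_Q$, because $z\in Z_Q$ implies $z\in5Q$ and $\kappa s_Q/16\leq\dist(z,\spt\mu_0)\leq s_Q/4$. By \eqref{eq:hardy}, the good paths contribute $\lesssim R$.
\end{proof}

\subsection{Lower bound for general measures}\label{sec:limit}

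\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
We may assume $\Delta_h<\infty$. Choose networks $G_j$ from $\nu_0^j$ to $\nu_1^j$ with $\nu_i^j\weakstarto\mu_i$ and $\En_h(G_j)\to\En_h(\mu_0,\mu_1)$. Projecting onto a ball that contains both supports does not increase the cost, so all $G_j$ may be taken in this ball. Under (P) we also join each atom of $\nu_i^j$ to a nearest point of $\spt\mu_i$. This costs at most $(1+\Lambda)\int\dist(\cdot,\spt\mu_i)\de\nu_i^j\to0$, so in that case we may assume $\spt\nu_i^j\subset\spt\mu_i$.

Let $\pi_j$, $R_j$, $\sigma_Q^j$ and $T_k^j$ be the objects constructed above from $G_j$. Along a subsequence $\pi_j\weakstarto\pi\in\Pi(\mu_0,\mu_1)$, and \eqref{eq:R} gives
\begin{equation}\label{eq:limit}
X(\pi)+\limsup_jR_j\leq\Delta_h.
\end{equation}
Since $h(m)\geq g(1)m$ on $[0,1]$, we have $R_j\geq g(1)\int|x-y|\de\pi_j$, and hence
\begin{equation}\label{eq:trivial}
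\Delta_h\geq g(1)\Wone.
\end{equation}

Fix $Q$. Choose a continuous function $0\leq\chi\leq1$ that equals $1$ on $\{x\in Q,\ |x-y|\geq s_Q\}$ and vanishes outside $\{x\in3Q,\ |x-y|\geq s_Q/2\}$. In line coordinates, the images of $\chi\pi_j$ are bounded above by $\sigma_Q^j$. They converge to the image of $\chi\pi$, which is bounded below by $\sigma_Q^\pi$. Lemma~\ref{lem:K}(c) and (d) give $K(\sigma_Q^\pi)\lesssim\liminf_jK(\sigma_Q^j)$, and so
\[
2^k\sum_{Q\in\Dy_k}K(\sigma_Q^\pi)\lesssim\liminf_jT_k^j.
\]
Condition \eqref{eq:fifo} is invariant under reversal of all paths, so the same argument applies to $\pi^T$.

Part (b) now follows from Propositions~\ref{prop:dini} and \ref{prop:porous}, Fatou's lemma and \eqref{eq:limit}. Note that the integral in Proposition~\ref{prop:porous} converges to $X(\pi)$.

The first claim of (c) follows in the same way from \eqref{eq:single}. For the second, $\Delta_h>0$ by \eqref{eq:trivial}. Since $\Phi_k\leq2^{k+1}g(0)$, the generations with $2^k\leq\Delta_h/g(0)$ contribute at most $4\Delta_h$. Those with $2^k>D$ contribute nothing. There remain $\lesssim\log(2+g(0)D/\Delta_h)$ generations.
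\end{proof}

\subsection{Lower bounds in the explicit cases}

As in Section~\ref{sec:upperexplicit}, constants have the dependence stated in the respective theorem.

If $x\in Q\cap\{x_n=0\}$, $e_n>0$ and $\lambda_Q(x,e)=(e,b)$, then
\begin{equation}\label{eq:foot}
\frac{x-c_Q}{s_Q}=b-\Big(\frac{(c_Q)_n}{s_Q}+b_n\Big)\frac e{e_n}.
\end{equation}
Here $|b|\leq\sqrt n/2$ and $|(c_Q)_n|=s_Q/2$. Thus, on the lines with $e_n\geq c>0$, the point $x/s_Q$ is a Lipschitz function of $(e,b)$, with a constant depending only on $n$ and $c$.

\begin{proof}[Lower bound in Theorem~\ref{thm:plates}]
Condition (P) holds with $u(x)=x_n$ and $\kappa=\frac12$. Let $\pi$ be any plan. The pairs with $|x-y|>2$ have mass at most $X(\pi)$, so any image of this part of $\pi$ has quantisation energy at most $\Lambda X(\pi)$. All other pairs have $e_n\geq\frac12$. For $k\leq0$, Lemma~\ref{lem:K}(c) and \eqref{eq:foot} therefore give
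\[
K_{2^k}\lesssim\sum_{Q\in\Dy_k}K(\sigma_Q^\pi)+\Lambda X(\pi).
\]
By \eqref{eq:dyadic} and Theorem~\ref{thm:main}(b), $\int_0^1K_t\de t\lesssim\Psi_h\lesssim\Delta_h$.
\end{proof}

To dispense with (D) and (P) in Theorem~\ref{thm:explicit}, we apply Lemma~\ref{lem:companions} to the right derivative $h'$. This function is non-increasing and lower semicontinuous on $[0,\infty)$, and $\int_0^mh'=h(m)$. Put
\[
\tilde\psi(s)=\min_{0\leq\theta\leq1}\big[\theta^2+h'(\theta^ps^q)\big],
\]
with the convention $\theta^0=1$.

\begin{lemma}[Bound by the marginal cost]\label{lem:marginal}
Let $\mu_0\neq\mu_1$, $p\geq0$ and $q>0$. Suppose that $\mu_0(U)\leq A\theta^pt^q$ for all tubes
\[
U=\{x\in B(z,t):|\pr_v(x-z)|\leq\theta t\},\qquad z\in\R^n,\quad|v|=1,\quad t,\theta\in[0,1].
\]
Then $\int_0^1\tilde\psi\lesssim\Delta_h$, with a constant independent of $h$.
\end{lemma}

\begin{proof}
Assume $\Delta_h<\infty$ and take the sequence from Section~\ref{sec:limit}. There are numbers $\delta_j\downarrow0$ with $\nu_0^j(U)\leq A\theta^pt^q+\delta_j$ for all tubes. Indeed, the relevant parameters $(z,v,t,\theta)$ range over a compact set, and if those of $U_j$ converge to those of $U$, then $\limsup_j\nu_0^j(U_j)\leq\mu_0(U)$.

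Let a path $\gamma$ in $G_j$ pass through $z$ at age $t\leq1$. By \eqref{eq:position}, companions of mass at least $M_\gamma(t)/2$ start in the tube with $v=v_z$ and $\theta=\min\{\bar\omega_\gamma(t),1\}$. Hence
\[
\bar\omega_\gamma(t)^2+h'(M_\gamma(t))\geq\min_{0\leq\theta\leq1}\big[\theta^2+h'(2A\theta^pt^q+2\delta_j)\big].
\]
By Lemma~\ref{lem:companions}, the left-hand side has total integral at most $37R_j$. By lower semicontinuity, the lower limit of the right-hand side is at least $\tilde\psi((2A)^{1/q}t)$.

Put $t_0=\min\{1,\Wone/2\}$. Then $\pi(\{|x-y|>t_0\})\geq\Wone/(2D)$, so for large $j$ the paths longer than $t_0$ have mass at least $\Wone/(4D)$. Fatou's lemma and \eqref{eq:limit} give $\int_0^{t_0}\tilde\psi((2A)^{1/q}t)\de t\lesssim\Delta_h$. The claim follows since $\tilde\psi$ is non-increasing.
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:explicit}]
\emph{Case (i).} Lemma~\ref{lem:marginal} applies with $(p,q)=(n-1,n)$, so it suffices to compare $\psi$ with $\tilde\psi$. Fix $s$. For $j\geq1$ let $s_j=2^{-3j/4}s$ and let $\theta_j$ attain $\tilde\psi(s_j)$. Put $\theta=\sup_j2^{-j/2}\theta_j\leq1$. Since $1+\frac{n-1}2\leq\frac{3n}4$, we have $2^{-j}\theta^{n-1}s^n\geq\theta_j^{n-1}s_j^n$. Moreover
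\[
g(m)=\int_0^1h'(tm)\de t\leq\sum_{j\geq1}2^{-j}h'(2^{-j}m),\qquad\theta^2\leq\sum_{j\geq1}2^{-j}\theta_j^2.
\]
Therefore $\psi(s)\leq\sum_j2^{-j}\tilde\psi(s_j)$, and
\[
I_{n-1,n}(h)\leq\sum_{j\geq1}2^{-j/4}\int_0^1\tilde\psi\lesssim\Delta_h.
\]

\emph{Cases (ii) and (iii).} Here $\mu_0(B(x,r))\lesssim r^q$, and every segment between the supports has $e_n\geq1/D$. Let $\pi$ be any plan and $s_Q\leq1$. By \eqref{eq:foot}, a ball of radius $r$ has $\sigma_Q^\pi$-mass $\lesssim(s_Q\min\{r,1\})^q$. Hence $\varphi_{\sigma_Q^\pi}\gtrsim\psi(s_Q)$, and $\Phi_k(\pi)\gtrsim2^k\psi(2^k)$ for all $k\leq0$. It follows that $\Psi_h\gtrsim I_{q,q}(h)$. The geometric part of (P) holds, so Theorem~\ref{thm:main}(b) finishes the proof if (D) holds or $g(0)\leq\Lambda$.

For general $h$ and $q\neq1$ consider the concave cost $h_1(m)=\min\{h(m),m\}$, with associated function $\psi_1$. By what we have just shown, $I_{q,q}(h_1)\lesssim\Delta_{h_1}\leq\Delta_h$. If $\psi_1(s)<1$, then $\psi(s)=\psi_1(s)$. Otherwise $\psi(s)\leq1+g(s^q)\leq\psi_1(s)+g(s^q)$. It remains to bound $\int_0^1g(s^q)\de s$.

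For $q<1$ this integral is at most $g(1)/(1-q)$, which is $\lesssim\Delta_h$ by \eqref{eq:trivial}. For $q>1$, Lemma~\ref{lem:marginal} with exponents $(0,q)$ gives
\[
\int_0^1g(s^q)\de s=\int_0^1\int_0^1h'(ts^q)\de s\de t\leq\int_0^1t^{-1/q}\de t\int_0^1h'(s^q)\de s\lesssim\Delta_h.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The role of the hypotheses}

Theorem~\ref{thm:main}(b) fails without any hypothesis, and the logarithm in (c) is optimal. Let $h(m)=\min\{m,\varepsilon\}$, let $\mu_0$ be uniform on the segment from $0$ to $(1,0,\dots,0)$, and let $\mu_1$ be the Dirac mass at $(2,0,\dots,0)$. A single straight pipe gives $\Delta_h\leq2\varepsilon$. For $\varepsilon\leq2^k\leq1$, however, each of the $2^{-k}$ cubes carrying $\mu_0$ has $K(\sigma_Q^\pi)=h(2^k)=\varepsilon$. Hence $\Psi_h\gtrsim\varepsilon|\log\varepsilon|$.

In this example one pipe serves all generations at no extra cost. Condition (D) excludes this by making the pipe more expensive as it fills. Condition (P) excludes it by giving each generation its own region of space. The same effect explains the restriction at $q=1$ in Theorem~\ref{thm:explicit}, since a pipe can run inside a one-dimensional support. For two segments in the plane this is exploited in \cite{BW17} to obtain a bound that is uniform as $a\to\infty$, which our formula does not reproduce. We expect that a formula valid without any hypothesis must also measure the flatness of the data, as in the travelling salesman theorem of Jones \cite{Jo90}.

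\subsection{Properties of the different network models}

The integrand $\psi$ shows which scales carry the energy in our formula. For urban planning with bounded $a$ it behaves like $(\varepsilon s^{-q})^{2/(p+2)}$ until it reaches $a-1$. The coarsest scale dominates if $2q<p+2$, and the finest scale dominates if $2q>p+2$. In the case of equality all scales contribute alike. On a hyperplane $p=q$, so the transition occurs when the measure has dimension two, whatever the ambient dimension. Densities in the bulk always lie in the regime of the finest scale. For branched transport the logarithm has a different origin: it is already present in the coarsest generation and reflects the large number of pipes there.

All our estimates hold up to constant factors and concern the energy. They do not identify the prefactors or describe individual pipes of an exact minimiser. We also do not know under which general conditions the infimum defining $\Psi_h$ can be restricted to plans that are optimal for $\Wone$.

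\end{document}
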